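# Existence and Multiplicity of Equilibria in the Lucas Island Economy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucas (1972) asserted that his island economy has a unique equilibrium price function, which reveals the ratio of the monetary shock to the real shock and nothing more. We settle the questions of existence and uniqueness for positive continuous shock densities when neither island can become nearly empty. Among Lipschitz price functions, Lucas's solution is the only candidate, and it need not be an equilibrium. Nevertheless, a continuous rational expectations equilibrium always exists. The outcomes of such equilibria are dense among the outcomes generated by arbitrary public signals that reveal the ratio. With smooth shocks, the same is true of equilibria that are Hölder continuous with every exponent below one. Money has a real effect in all of these equilibria, but the effect can be arbitrarily small.

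## 1 Introduction

The island economy of Lucas (1972) is the founding model of rational expectations macroeconomics. Producers observe a local price that is moved by a monetary shock $x$ and a real shock $\theta$. They cannot tell the two apart, so money affects output. Lucas's Theorem 1 states that the model has exactly one equilibrium price function, $p=m\varphi(x/\theta)$, where $m$ is the known money stock and $\varphi$ is the fixed point of a contraction.

The argument has two weak points. The first, reported in Lucas (1983), is that the price might reveal *more* than $x/\theta$. Lang (1985) excluded this for continuous price functions that satisfy the equilibrium condition in every state. The second is that $m\varphi(x/\theta)$ might reveal *less* than $x/\theta$, because the contraction does not make $\varphi$ monotone. Lucas obtains monotonicity under additional restrictions on the distributions. Three questions remain. (i) Does an equilibrium exist without such restrictions? (ii) Is it unique when, as is usual with a continuum of states, the equilibrium condition is imposed almost surely? (iii) Which predictions about money hold in all equilibria?

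We answer these questions with three results. The first concerns *regular* price functions, meaning those that are locally Lipschitz, or are continuous and clear the market in every state. Lucas's solution is the only regular candidate. For any admissible preferences, it fails to be an equilibrium when $x$ is lognormal with small variance and $\theta$ is sufficiently bimodal (Theorem 1).

The second and main result is that a continuous equilibrium always exists, together with a description of all possible outcomes up to closure (Theorem 2). Suppose an outside observer announces $x/\theta$ and any further signal about $\theta$. The resulting allocation can be approximated arbitrarily well by exact equilibria in which agents learn from prices alone. With smooth shocks, these equilibria can be taken to be locally Hölder continuous with every exponent below one. On the Hölder scale, Lipschitz continuity is therefore the exact threshold for uniqueness.

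It follows that Lucas's theorem is false under both of its readings. If the equilibrium condition is imposed in every state, existence fails. If it is imposed almost surely, existence holds but uniqueness fails in every economy we consider.

The third result separates the sign of the Phillips relation from its size (Proposition 4.1). The sign is positive in every equilibrium in which the price is proportional to $m$. The size is not pinned down, and there are continuous equilibria in which money is as nearly neutral as we like.

The idea behind the construction is as follows. Market clearing forces the price to reveal $x/\theta$. If it is also to carry a signal about $\theta$, one real number must encode two. A continuous function can do this outside a null set. The difficulty is that we cannot choose the digits of the price freely, since the price reflects beliefs, and beliefs depend on the whole future price function. We overcome this by making the signal oscillate rapidly. An oscillation of amplitude $\delta$ moves the current price by an amount of order $\delta$, but it moves the forecast of the future only by $o(\delta)$.

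### 1.1 Related literature

The contraction in Lemma 3.1 is Lucas's, and the first step in the proof of Theorem 1 adapts Lang (1985). Wallace (1992) studies a version of the model with finitely many states. Azariadis (1981), Chiappori and Guesnerie (1992), and Matsui (2011) find solutions, in Lucas's model or simplified versions of it, in which the known money stock has real effects. That source of multiplicity is different from ours, since all the price functions we construct are proportional to $m$. We know of no earlier existence theorem that covers a non-monotone $\varphi$.

Allen and Jordan (1998) survey the existence of rational expectations equilibria in static economies. The closest result is Jordan (1982). When the state has higher dimension than the price, he finds discontinuous, almost fully revealing equilibria for a residual set of economies. The idea of using an irregular price to transmit almost all information is his. Pálvölgyi and Venter (2016) construct almost fully revealing discontinuous equilibria in the Grossman–Stiglitz model, and show that the linear equilibrium is the only continuous one in their setting. Our theorem differs in four ways. The economy is dynamic, existence holds for every economy in the class, the prices are continuous, and the limiting outcomes are completely characterized.

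We describe outcomes by an obedience condition, as in Bergemann and Morris (2016). The combination of fast oscillations with Baire's theorem comes from the theory of differential inclusions (Dacorogna and Marcellini, 1999; De Lellis and Székelyhidi, 2009).

## 2 Model

### 2.1 Primitives

**Agents.** Generations of equal size live for two periods. A young agent works $n$ units, produces $n$ units of a perishable good, and consumes $c$. The agent sells $y=n-c$ for money and consumes $c'$ when old. Utility is $U(c,n)+\mathrm{E}V(c')$. Let
$$h(y)=-\frac{d}{dy}\max_c U(c,c+y)$$
be the marginal utility cost of real balances, and put
$$H(y)=yh(y),\qquad W(c)=cV'(c).$$

**Markets.** Each of two islands has half of the old and half of the money. A fraction $\theta/2$ of the young go to the first island and the rest go to the second. By symmetry it suffices to study the first. The money stock per old agent is $m$ at the start of the period, and transfers proportional to holdings then change it to $mx$. We allow the money stock to pay a dividend of $D\ge0$ goods per old agent, in proportion to holdings. Lucas's economy is the case $D=0$.

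**Information.** The pairs $(x,\theta)$ are independent and identically distributed over time. The young observe only $m$ and the local price $p$. We write $z=x/\theta$ and $u=\log z$, and mark next period's variables with a prime.

### 2.2 Equilibrium

Market clearing requires $y=mx/(\theta p)$. An agent who chooses real balances $\tilde y$ owns the fraction $p\tilde y/(mx)=\tilde y/(\theta y)$ of next period's money stock per old agent. That stock is worth $\theta'y'+D$ goods, so $c'=\tilde y(\theta'y'+D)/(\theta y)$. The agent's problem is concave, and its first-order condition at $\tilde y=y$ gives the following definition.

**Definition 1.** An *equilibrium* is a positive Borel function $p(m,x,\theta)$ such that $y(m,x,\theta)=mx/(\theta p(m,x,\theta))$ is bounded and bounded away from zero, and for every $m$,
$$H(y(m,x,\theta))=\mathrm{E}\big[F(mx,\theta)\mid p(m,x,\theta)\big]\quad\text{almost surely},\tag{2.1}$$
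where
$$F(m',\theta)=\mathrm{E}\,W\!\left(\frac{\theta'y(m',x',\theta')+D}{\theta}\right)$$
and the last expectation is over $(x',\theta')$.

The bounds on $y$ are part of Lucas's definition. An equilibrium is *homogeneous* if $p/m$ does not depend on $m$. In that case its *outcome* is the joint law of $(x,\theta,y)$.

**Definition 2.** An equilibrium is *regular* if it is continuous in $(x,\theta)$ and one of the following holds.

- (a) For each $m$, $y$ is a function of $p$ on the whole state space.
- (b) For each $m$, $p$ is locally Lipschitz in $(x,\theta)$.

Condition (a) says that a single demand function clears the market in every state. It is the reading used by Lang (1985).

### 2.3 Additional assumptions

**Assumption 1 (Utility).** The function $h:(0,\infty)\to(0,\infty)$ is continuously differentiable and nondecreasing. The function $V$ is twice continuously differentiable with $V'>0$. For some $\rho<1$, we have $0<cW'(c)/W(c)\le\rho$ for all $c>0$.

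These properties follow from Lucas's assumptions on $U$ and $V$. The last one says that relative risk aversion lies in $[1-\rho,1)$. The function $H$ has elasticity at least one. It is therefore a bijection of $(0,\infty)$, and its inverse $Y=H^{-1}$ is continuously differentiable with elasticity in $(0,1]$.

**Assumption 2 (Shocks).** The shocks $x$ and $\theta$ are independent. The density $f$ of $x$ is continuous and positive on $(0,\infty)$. The support of $\theta$ is an interval $\Theta=[\underline\theta,\overline\theta]\subset(0,2)$. Its density $g$ is symmetric about $1$, continuous on $\Theta$, and positive in the interior of $\Theta$.

Positivity and the compactness of $\Theta$ are our additions to Lucas's setting. We call the shocks *smooth* if, in addition, $f$ is locally Lipschitz and $g$ is Lipschitz and positive on all of $\Theta$. Assumptions 1 and 2 are maintained throughout.

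Let $\nu$ be the law of $u$. The conditional law $\mu_u$ of $\theta$ given $u$ has density proportional to $\theta f(\theta e^u)g(\theta)$. Its distribution function $\tau(u,\theta)$ and quantile function $q(u,t)$ are jointly continuous and strictly increasing in the second argument. Both are locally Lipschitz when the shocks are smooth.

## 3 Equilibrium prices

### 3.1 Signals and obedient outcomes

By (2.1), the price determines $y$ almost surely, and hence it determines $z=py/m$. Conversely, $z$ and $y$ determine the price. Observing the price is thus equivalent to observing $(z,y)$, which suggests the following relaxation of equilibrium.

**Definition 3.** Let $\Gamma$ be a law of $(x,\theta,y)$ under which $(x,\theta)$ has its given distribution and $y$ lies in a compact subset of $(0,\infty)$. We call $\Gamma$ *obedient* if
$$H(y)=\mathrm{E}[F_\Gamma(\theta)\mid z,y],\qquad F_\Gamma(\theta)=\int W\!\left(\frac{\theta'y'+D}{\theta}\right)\Gamma(dx',d\theta',dy').\tag{3.1}$$

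Obedient outcomes arise when information is announced from outside the market. Let $\Omega=\mathbb{R}\times[0,1]$, with points $\omega=(u,\lambda)$ and probability $\mathbb{P}=\nu\otimes\text{Lebesgue}$. A *signal* is a Borel family $(\beta_\omega)$ of probabilities on $\Theta$ such that $\int_0^1\beta_{u,\lambda}\,d\lambda=\mu_u$ for almost every $u$. We think of $\lambda$ as the message and $\beta_\omega$ as the posterior.

Write $\beta_\omega F=\int F\,d\beta_\omega$. For a positive continuous function $F$ on $\Theta$, define
$$(T_\beta F)(\theta)=\iint\Psi(\theta,\theta',\beta_\omega F)\,\beta_\omega(d\theta')\,\mathbb{P}(d\omega),\qquad \Psi(\theta,\theta',v)=W\!\left(\frac{\theta'Y(v)+D}{\theta}\right).$$
Given a fixed point $F_\beta$ of $T_\beta$, let $y_\beta(\omega)=Y(\beta_\omega F_\beta)$. Let $\Gamma_\beta$ be the law of $(\theta e^u,\theta,y_\beta(\omega))$ under $\mathbb{P}(d\omega)\beta_\omega(d\theta)$. Spaces of probabilities carry the topology of weak convergence.

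**Lemma 3.1 (Outcome of a signal).**

1. For every signal $\beta$, the operator $T_\beta$ has a unique fixed point $F_\beta$, which is continuously differentiable. Both $F_\beta$ and $-F_\beta'$ take values in $[1/C,C]$, where $C$ depends only on $h,V,D,\Theta$.
2. If $\beta^n\to\beta$ in $\mathbb{P}$-measure, then $F_{\beta^n}\to F_\beta$ uniformly, $y_{\beta^n}\to y_\beta$ in measure, and $\Gamma_{\beta^n}\to\Gamma_\beta$.
3. The obedient outcomes are exactly the laws $\Gamma_\beta$. They form a closed set, which contains the outcome of every homogeneous equilibrium.

Two signals serve as benchmarks. The signal $\beta^0_\omega=\mu_u$ reveals only $z$. It gives real balances $y^0(z)$ and Lucas's continuous function
$$\varphi(z)=z/y^0(z).$$
The signal $\beta^1_\omega=\delta_{q(u,\lambda)}$ reveals the whole state. It gives real balances $y^1(\theta)=Y(F_{\beta^1}(\theta))$, which do not depend on $x$. We denote the two outcomes by $\Gamma^0$ and $\Gamma^1$.

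### 3.2 (Non)existence of regular equilibria

**Theorem 1 ((Non)existence of regular equilibria).**

1. A regular equilibrium exists if and only if $\varphi$ is strictly increasing. In that case the only regular equilibrium is $p=m\varphi(x/\theta)$.
2. Fix $h,V,D,\Theta$, and let $\log x$ be normal with mean zero and sufficiently small variance. If the law of $\theta$ is close enough to the uniform law on the two points $\{\underline\theta,\overline\theta\}$, then no regular equilibrium exists.

The failure in the second statement has a simple cause. When $\theta$ is bimodal, a small rise in $z$ can persuade the young that few other sellers are present. They then supply so much more that the price falls. Two values of $z$ now share a price while requiring different quantities, and no demand function can deliver both.

### 3.3 Existence of continuous equilibria

**Theorem 2 (Existence and characterization).**

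1. A continuous homogeneous equilibrium exists.
2. The closure of the set of outcomes of continuous homogeneous equilibria is the set of all obedient outcomes.
3. If the shocks are smooth, both statements remain true for equilibria that are locally Hölder continuous with every exponent less than one.

The proof begins with signals that can be sent by a continuous function of the state. Along each ray $x/\theta=z$, the message $\lambda$ moves back and forth between $0$ and $1$ as $\theta$ increases. Each message then pools finitely many values of $\theta$, with weights that we can choose. Signals of this kind approximate every signal.

Such a signal gives an equilibrium provided that the resulting price reveals $z$. We show that this holds for generic weights. A small oscillation in the weights places the log price, with high probability, close to a lattice of spacing $\delta$ whose offset encodes $z$. Baire's theorem then turns approximate revelation into exact revelation.

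## 4 Real effects of money

Fix a bounded, continuous, strictly increasing function $\psi$. The quantity $H(y)$ increases with the sales of the young, so we measure the real effect of money by
$$\mathcal{C}(\Gamma)=\operatorname{Cov}_\Gamma\big(H(y),\psi(x)\big).$$

**Proposition 4.1 (Phillips relation).**

1. $\mathcal{C}>0$ in every homogeneous equilibrium.
2. There is a sequence of continuous homogeneous equilibria along which $y\to y^0(x/\theta)$ in probability, and another along which $y\to y^1(\theta)$ in probability.
3. $\mathcal{C}(\Gamma^0)>0$, and every number in $[0,\mathcal{C}(\Gamma^0)]$ is a limit of values of $\mathcal{C}$ in continuous homogeneous equilibria. In particular, there are infinitely many such equilibria.

Given the price, a higher $x$ must come with a higher $\theta$, and hence with a lower return on money. Agents therefore tend to overestimate the return when money growth is high. A price can never remove this confusion entirely, but it can make the confusion arbitrarily small.

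The second statement also gives Lucas's allocation a general justification. Even when it is not an equilibrium, it is a limit of equilibria. The same is true, however, of the allocation in which money is neutral.

## 5 Discussion and extensions

### 5.1 Market clearing in every state

The equilibria of Theorem 2 satisfy (2.1) outside a null set of states. We can remove this set if we give up continuity.

**Proposition 5.1 (Clearing in every state).** Each equilibrium constructed in Theorem 2 can be modified on a null set so that the price determines $x/\theta$ in every state and optimal demand clears the market in every state. Beliefs depend only on $(m,p)$, are consistent with the revealed value of $x/\theta$, and agree with Bayes' rule almost surely.

Thus continuity and clearing in every state together imply uniqueness but may preclude existence. Either requirement alone gives existence and the full range of outcomes in Theorem 2.

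### 5.2 Money with small dividends

Small dividends can eliminate equilibria in which an asset becomes worthless (Wilson, 1981; Hirano and Toda, 2025), and they have been used as a refinement in monetary models (Wallace and Zhu, 2004). Here they justify Lucas's lower bound on real balances, even when they vanish over time.

**Proposition 5.2 (Necessity of valued money).** Let money pay $D_t\ge0$ at date $t$, with $\limsup_{t\to\infty}D_t^{1/t}>0$. Let $p_t(m,x,\theta)$ be positive price functions that satisfy (2.1) at every date, with $F$ computed from $y_{t+1}$ and $D_{t+1}$. Impose no bounds on $y_t$. Then $y_t\ge\underline y$ almost surely for all $t$ and $m$, where $\underline y>0$ is the unique solution of $H(y)=W(\underline\theta y/\overline\theta)$.

Theorem 2 holds for every constant $D>0$. A dividend therefore keeps money valuable but does not remove the multiplicity that comes from the information in prices.

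## 6 Concluding remarks

Rational expectations, market clearing, and continuity do not single out the signal extraction problem that Lucas studied. Up to closure, the only restriction they place on homogeneous equilibria is that agents learn at least $x/\theta$. His solution is selected by an additional requirement such as Lipschitz continuity, and that requirement can leave the model with no equilibrium.

The prices we construct are irregular, and we do not claim that agents could easily learn them. Theorem 1 shows that some irregularity is unavoidable in a general existence theorem. Our results do not cover real shocks whose support reaches zero, persistent shocks, or lump-sum transfers.

## A Proofs

### A.1 Proof of Lemma 3.1

*Statement 1.* The function $\Psi$ is continuously differentiable and increasing in $v$. The elasticity bounds on $Y$ and $W$ give $\Psi(\theta,\theta',kv)\le k^\rho\Psi(\theta,\theta',v)$ for $k\ge1$. Hence $T_\beta$ is a contraction with modulus $\rho$ in the complete metric $d(F,G)=\|\log F-\log G\|_\infty$. Its fixed point satisfies
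$$d(F_\beta,F)\le\frac{d(T_\beta F,F)}{1-\rho}\quad\text{for every }F.\tag{A.1}$$
Taking $F=1$ bounds $F_\beta$ above and away from zero, uniformly in $\beta$, $f$, and $g$. The derivative $\partial\Psi/\partial\theta$ is continuous and negative. Differentiating $F_\beta=T_\beta F_\beta$ under the integral therefore gives the bounds on $-F_\beta'$.

*Statement 2.* The map $(\theta,b)\mapsto\int\Psi(\theta,\theta',bF_\beta)\,b(d\theta')$ is uniformly continuous on the product of $\Theta$ and the compact space of probabilities on $\Theta$. Hence $T_{\beta^n}F_\beta\to F_\beta$ uniformly, and (A.1) gives $F_{\beta^n}\to F_\beta$. It follows that $\beta^n_\omega F_{\beta^n}\to\beta_\omega F_\beta$ in measure. The remaining claims follow from the continuity of $Y$ and bounded convergence.

*Statement 3.* For $\Gamma=\Gamma_\beta$ we have $F_\Gamma=F_\beta$ and $H(y_\beta)=\mathrm{E}[F_\beta(\theta)\mid\omega]$. Conditioning on $(z,y)$ gives (3.1).

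Conversely, let $\Gamma$ be obedient, and let $Q(u,\cdot)$ be the conditional quantile function of $y$ given $u$. Let $\beta_{u,\lambda}$ be the conditional law of $\theta$ given $(u,y)$, evaluated at $y=Q(u,\lambda)$. Then $\beta$ is a signal, and $(\theta e^u,\theta,Q)$ has law $\Gamma$. Obedience gives $Q=Y(\beta_\omega F_\Gamma)$ almost surely, so $T_\beta F_\Gamma=F_\Gamma$. Hence $F_\Gamma=F_\beta$ and $\Gamma=\Gamma_\beta$.

By statement 1, $y$ lies in one fixed compact interval under all obedient outcomes. On laws with this property, $\Gamma\mapsto F_\Gamma$ is continuous into the uniform norm. Condition (3.1) is equivalent to
$$\int\big(H(y)-F_\Gamma(\theta)\big)\,k(z,y)\,d\Gamma=0$$
for all bounded continuous $k$, and so it passes to weak limits.

Finally, in a homogeneous equilibrium, $p$ and $(z,y)$ generate the same information up to null sets. Therefore (2.1) implies (3.1). ∎

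### A.2 Proof of Theorem 1

If $\varphi$ is strictly increasing, then $m\varphi(z)$ reveals exactly $z$ and is an equilibrium satisfying Definition 2(a). For the converse, take any regular equilibrium.

**Step 1.** *The price is constant along rays.*

Fix $m$, and write $P(u,\theta)=\log(p/m)=u-\log y$. There is a function $\zeta$ with $\zeta(P(u,\theta))=u$ in every state in case (a). In case (b), there is a Borel function $\zeta$ for which this holds in Lebesgue-almost every state.

Let $J_u$ be the interval $P(u,\Theta)$. In case (a), the intervals $J_u$ are disjoint, so at most countably many are nondegenerate. In case (b), Lipschitz functions map null sets to null sets. Hence for almost every $u$, we have $\zeta=u$ almost everywhere on $J_u$. At most countably many level sets of $\zeta$ can have positive measure.

In both cases $J_u$ is a single point for almost every $u$, and therefore for every $u$ by continuity. We may write $P=P(u)$ and $y=y(m,z)$.

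**Step 2.** *Real balances equal $y^0$.*

The price now reveals exactly $z$. Let $d_0=\sup_{m,z}|\log y(m,z)-\log y^0(z)|$, which is finite. Then $|\log F(m',\theta)-\log F_{\beta^0}(\theta)|\le\rho d_0$ for all $m'$ and $\theta$. By (2.1), the elasticity bound on $Y$, and continuity in $z$, we get $d_0\le\rho d_0$. Thus $d_0=0$ and $p=m\varphi(z)$.

**Step 3.** *The function $\varphi$ is strictly increasing.*

In case (a), $P$ is injective. In case (b), $P$ cannot be constant on an interval, since $\zeta(P(u))=u$ almost everywhere. Suppose that $P(u_1)=P(u_2)$ with $u_1<u_2$, and choose $u_*$ between them with $P(u_*)\ne P(u_1)$. The images of $(u_1,u_*)$ and $(u_*,u_2)$ share a nondegenerate interval. Because $P$ maps null sets to null sets, at almost every point of that interval $\zeta$ must lie in both $(u_1,u_*)$ and $(u_*,u_2)$. This is impossible.

So $P$ is continuous and injective in both cases. Since $P(u)-u$ is bounded, $P$ is increasing. This proves statement 1.

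**Step 4.** *Nonexistence.*

By Lemma 3.1, there is an $\eta>0$, independent of $f$ and $g$, such that $F=F_{\beta^0}$ satisfies
$$\log Y(F(\underline\theta))-\log Y(F(\overline\theta))\ge4\eta.$$
Let $u_\pm=-\tfrac12\log(\underline\theta\,\overline\theta)\pm\eta$, and let $\sigma^2$ be the variance of $\log x$. Under the two-point prior, the posterior odds of $\underline\theta$ against $\overline\theta$ at $u_\pm$ are
$$\exp\big(\pm\eta\,\sigma^{-2}\log(\overline\theta/\underline\theta)\big).$$
For small $\sigma$, the posteriors at $u_+$ and $u_-$ are thus close to $\delta_{\underline\theta}$ and $\delta_{\overline\theta}$, respectively.

Fix such a $\sigma$. The likelihood is positive and continuous, so the same is true of $\mu_{u_\pm}$ for every prior close enough to the two-point prior. The bounds on $F$ and $F'$ are uniform, so for these priors
$$\log y^0(e^{u_+})-\log y^0(e^{u_-})>3\eta>u_+-u_-.$$
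Hence $\varphi(e^{u_+})<\varphi(e^{u_-})$, and statement 1 applies. ∎

### A.3 Proof of Theorem 2

We treat two cases together. The *general case* proves statements 1 and 2, and the *smooth case* proves statement 3. Write $\Omega_R=[-R,R]\times[0,1]$.

**Step 1.** *Zigzag signals approximate every signal.*

Fix $M\ge3$. A *weight* is a Borel map $w=(w_1,\dots,w_M)$ on $\Omega$ with $w_j\ge0$ and $\sum_jw_j=1$. Put $b_0=0$ and $b_j(u)=\sum_{i\le j}\int_0^1w_i(u,r)\,dr$. Define
$$t_j(u,\lambda)=\begin{cases}b_{j-1}(u)+\int_0^\lambda w_j(u,r)\,dr&\text{if } j\text{ is odd},\\[2pt] b_j(u)-\int_0^\lambda w_j(u,r)\,dr&\text{if } j\text{ is even},\end{cases}$$
and
$$\vartheta_j(\omega)=q(u,t_j(\omega)),\qquad \beta^w_\omega=\sum_{j=1}^M w_j(\omega)\,\delta_{\vartheta_j(\omega)}.$$
The map $t_j(u,\cdot)$ carries the measure $w_j\,d\lambda$ to Lebesgue measure on $[b_{j-1},b_j]$. Hence $\beta^w$ is a signal. We write $F_w,y_w,\Gamma_w$ for the objects in Lemma 3.1. If weights converge in measure, so do the functions $t_j$ and the signals $\beta^w$.

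Given any signal $\beta$, divide $\Theta$ into consecutive intervals $\Theta_1(u),\dots,\Theta_M(u)$, each of $\mu_u$-probability $1/M$. Put $w_j(\omega)=\beta_\omega(\Theta_j(u))$. Then $b_j=j/M$ for almost every $u$, so $\vartheta_j(\omega)$ lies in the closure of $\Theta_j(u)$. Thus $\beta^w_\omega$ is obtained from $\beta_\omega$ by moving mass within these intervals. Their maximal length tends to zero as $M\to\infty$, so $\beta^w\to\beta$ almost surely.

**Step 2.** *A Baire space of weights.*

In the general case, let $\mathcal{W}$ be the set of continuous, strictly positive weights, with uniform convergence on each $\Omega_R$. In the smooth case, also require the $C^\alpha(\Omega_R)$ norm to be finite for all $R$ and all $\alpha<1$, and use the topology of these norms. In each case $\mathcal{W}$ is a $G_\delta$ subset of a Fréchet space, so it is a Baire space.

The $C^\infty$ weights are dense in $\mathcal{W}$. To see this, reflect a weight across $\lambda=0$ and $\lambda=1$ and mollify it. In the smooth case, convergence in $C^\alpha$ follows by interpolation from uniform convergence and a bound in $C^{\alpha'}$ with $\alpha'>\alpha$. Mixing with the uniform weight and mollifying also shows that every Borel weight is a limit in measure of members of $\mathcal{W}$.

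By Step 1 and Lemma 3.1, it now suffices to prove the following. For each $M$, the weights $w$ for which $\Gamma_w$ is the outcome of an equilibrium with the required regularity are dense in $\mathcal{W}$.

**Step 3.** *From weights to prices.*

Let $w\in\mathcal{W}$. Each $t_j(u,\cdot)$ is a homeomorphism onto $[b_{j-1},b_j]$. Because the directions alternate, the inverses agree at common endpoints. They define a function $\Lambda(u,t)$ on $\mathbb{R}\times[0,1]$ with $\Lambda(u,t_j(u,\lambda))=\lambda$ for all $j$. This identity gives
$$|\Lambda(u,t)-\Lambda(\tilde u,\tilde t)|\le\frac{|t-\tilde t|+\max_{j,\lambda}|t_j(u,\lambda)-t_j(\tilde u,\lambda)|}{\min_{j,\lambda}w_j(\tilde u,\lambda)}.$$
Hence $\Lambda$ is continuous. In the smooth case it is locally Hölder with every exponent below one.

Set $\lambda=\Lambda(u,\tau(u,\theta))$. By construction, $(u,\lambda,\theta)$ has law $\mathbb{P}(d\omega)\beta^w_\omega(d\theta)$. Define
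$$P_w(\omega)=u-\log y_w(\omega),\qquad p(m,x,\theta)=m\exp P_w\big(u,\Lambda(u,\tau(u,\theta))\big).\tag{A.2}$$
The function $p$ is continuous. In the smooth case it is a composition of functions that are locally Hölder with every exponent below one, so it has that property too. Its real balances are $y_w$, and its outcome is $\Gamma_w$.

Suppose that $u$ is almost surely a Borel function of $P_w$. Then the price generates the same information as $(z,y)$. The obedience of $\Gamma_w$ gives (2.1), so (A.2) is an equilibrium.

To measure how well the price reveals $u$, let $\gamma(u)=(\arctan u)/(2\pi)$ and
$$\mathcal{E}(w)=\inf_\zeta\ \mathrm{E}\,\big|e^{2\pi i\gamma(u)}-\zeta(P_w)\big|,$$
where the infimum is over bounded continuous $\zeta:\mathbb{R}\to\mathbb{C}$. If $\mathcal{E}(w)=0$, then $e^{2\pi i\gamma(u)}$ is an $L^1$ limit of functions of $P_w$. Since $u\mapsto e^{2\pi i\gamma(u)}$ is injective, $u$ is then almost surely a Borel function of $P_w$.

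By Lemma 3.1, each expectation in the infimum is continuous in $w$. The sets $\{\mathcal{E}<1/k\}$ are therefore open. By Baire's theorem, it remains only to show that each of them is dense.

**Step 4.** *An oscillating perturbation.*

Fix a $C^\infty$ weight $w\in\mathcal{W}$ and $\varepsilon\in(0,1/10)$. We construct weights $w^\delta\to w$ in $\mathcal{W}$ such that $\mathcal{E}(w^\delta)<27\varepsilon$ for small $\delta$. Put
$$F=F_w,\qquad v(\omega)=\beta^w_\omega F,\qquad S=\log Y,\qquad G(\omega)=F(\vartheta_1(\omega))-F(\vartheta_M(\omega)).$$
Since $M\ge3$, we have $t_1\le b_1<b_{M-1}\le t_M$. Because $F$ is strictly decreasing, $G$ is continuous and positive.

Choose $R$ with $\nu([-R,R])>1-\varepsilon$. Choose a $C^\infty$ function $\kappa$, supported in $\Omega_{R+1}$, such that
$$|\kappa\,G\,S'(v)-1|<\varepsilon\quad\text{on }\Omega_R.\tag{A.3}$$
Let $\xi:\mathbb{R}\to[0,1]$ be a $C^\infty$ function of period one with $\xi(r)=r$ on $[\varepsilon,1-\varepsilon]$. Define $\chi(a,r)=\xi(a+r)-\xi(r)$. Then $|\chi|\le1$, and $\chi(a,\cdot)$ has period one and mean zero. Moreover,
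$$a-\chi(a,r)\in\mathbb{Z}\quad\text{if the fractional parts of }r\text{ and }a+r\text{ lie in }[\varepsilon,1-\varepsilon].\tag{A.4}$$
For an integer $N=N(\delta)$ to be chosen, set
$$a_\delta=\frac{P_w}{\delta}-\gamma(u),\qquad \chi_\delta=\chi(a_\delta,N\lambda),\qquad w^\delta=w+\delta\kappa\chi_\delta\,(1,0,\dots,0,-1).$$
For small $\delta$, this is a strictly positive weight, whatever the value of $N$. It equals $w$ outside $\Omega_{R+1}$.

For a continuous function $B$ on $\Omega_{R+1}$, let $\operatorname{osc}_NB$ be its largest oscillation on a segment $\{u\}\times I$ with $|I|\le1/N$. On each interval $[k/N,(k+1)/N]$, replace $B$ and $a_\delta$ by their values at the left endpoint. The resulting integrand has integral zero. Therefore, for $|u|\le R+1$ and $\bar\lambda\in[0,1]$,
$$\left|\int_0^{\bar\lambda}B\chi_\delta\,d\lambda\right|\le\operatorname{osc}_NB+\|B\|_\infty\left(\|\xi'\|_\infty\frac{\operatorname{osc}_NP_w}{\delta}+\frac1N\right).\tag{A.5}$$

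Let $t_j^\delta$ and $\vartheta_j^\delta$ correspond to $w^\delta$. We choose $N$ so that, as $\delta\to0$,
$$N\to\infty,\qquad \operatorname{osc}_NP_w=o(\delta),\qquad \max_j\|\vartheta^\delta_j-\vartheta_j\|_\infty=o(\delta),\qquad w^\delta\to w\text{ in }\mathcal{W}.\tag{A.6}$$

*General case.* Hold $\delta$ fixed and let $N\to\infty$. By (A.5) with $B=\kappa$, we have $t^\delta_j\to t_j$ uniformly. The functions $q$ and $P_w$ are uniformly continuous for $|u|\le R+1$. We can thus take $N\ge1/\delta$ so large that the second and third quantities in (A.6) are at most $\delta^2$. The last condition holds because $\|w^\delta-w\|_\infty=O(\delta)$.

*Smooth case.* The functions $q$ and $P_w$ are Lipschitz for $|u|\le R+1$. Take $N=\lceil\delta^{-1}\log(1/\delta)\rceil$. Then $\operatorname{osc}_NP_w=O(1/N)=o(\delta)$. Inequality (A.5) with $B=\kappa$ gives $\|t^\delta_j-t_j\|_\infty=o(\delta)$, and hence the third condition. The difference $w^\delta-w$ has supremum norm $O(\delta)$ and Lipschitz constant $O(\log(1/\delta))$. Its $C^\alpha$ norm is therefore $O(\delta^{1-\alpha}\log(1/\delta))$, which tends to zero for every $\alpha<1$.

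**Step 5.** *The forecast changes by $o(\delta)$.*

Write $\beta^\delta=\beta^{w^\delta}$. All error terms in this step are uniform in $\omega$ and $\theta$. Since $F$ is Lipschitz, (A.6) gives
$$\beta^\delta_\omega F=v+\delta\kappa G\chi_\delta+o(\delta).\tag{A.7}$$
The function $\Psi$ is continuously differentiable, and its arguments stay in a compact set. A first-order expansion yields
$$\sum_jw^\delta_j\Psi(\theta,\vartheta^\delta_j,\beta^\delta_\omega F)=\sum_jw_j\Psi(\theta,\vartheta_j,v)+\delta B_\theta\chi_\delta+o(\delta),$$
where
$$B_\theta=\kappa\Big(\Psi(\theta,\vartheta_1,v)-\Psi(\theta,\vartheta_M,v)+G\sum_jw_j\Psi_v(\theta,\vartheta_j,v)\Big).$$
The function $B_\theta(\omega)$ does not depend on $\delta$, vanishes outside $\Omega_{R+1}$, and is uniformly continuous on $\Theta\times\Omega_{R+1}$. By (A.5) and (A.6), $\mathrm{E}[B_\theta\chi_\delta]\to0$ uniformly in $\theta$.

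Integrating the expansion and using $T_{\beta^w}F=F$, we find $\|T_{\beta^\delta}F-F\|_\infty=o(\delta)$. Then (A.1) gives
$$\|F_{w^\delta}-F\|_\infty=o(\delta).\tag{A.8}$$

**Step 6.** *The perturbed price nearly reveals $u$.*

By (A.7) and (A.8),
$$P_{w^\delta}=u-S(\beta^\delta_\omega F_{w^\delta})=P_w-\delta\kappa GS'(v)\chi_\delta+o(\delta).$$
Together with (A.3), this shows that for small $\delta$,
$$\left|\frac{P_{w^\delta}}{\delta}-\gamma(u)-(a_\delta-\chi_\delta)\right|\le2\varepsilon\quad\text{on }\Omega_R.\tag{A.9}$$

Fix $|u|\le R$. The fractional part of $N\lambda$ lies outside $[\varepsilon,1-\varepsilon]$ on a set of $\lambda$ of measure $2\varepsilon$. By (A.6), for small $\delta$ the function $a_\delta$ varies by at most $\varepsilon$ on each interval $[k/N,(k+1)/N]$, uniformly in $u$. Hence the fractional part of $a_\delta+N\lambda$ lies outside $[\varepsilon,1-\varepsilon]$ on a set of measure at most $4\varepsilon$.

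By (A.4) and (A.9), outside an event of probability at most $7\varepsilon$ we therefore have
$$\big|e^{2\pi iP_{w^\delta}/\delta}-e^{2\pi i\gamma(u)}\big|\le4\pi\varepsilon.$$
Taking $\zeta(P)=e^{2\pi iP/\delta}$ gives $\mathcal{E}(w^\delta)\le4\pi\varepsilon+14\varepsilon<27\varepsilon$.

Since $\varepsilon$ is arbitrary and the $C^\infty$ weights are dense, each set $\{\mathcal{E}<1/k\}$ is dense. Hence $\{\mathcal{E}=0\}$ is dense in $\mathcal{W}$. By Steps 2 and 3, equilibria with the required regularity exist, and their outcomes approximate every obedient outcome. The reverse inclusion follows from statement 3 of Lemma 3.1. ∎

### A.4 Proof of Proposition 4.1

Let $\Gamma$ be obedient, and write $F=F_\Gamma$. Since $x$ and $\theta$ are independent, $\operatorname{Cov}(F(\theta),\psi(x))=0$. The law of total covariance and (3.1) give
$$\mathcal{C}(\Gamma)=-\mathrm{E}\,\operatorname{Cov}\big(F(\theta),\psi(z\theta)\mid z,y\big).$$
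The function $F$ is strictly decreasing and $\psi$ is strictly increasing. So $\mathcal{C}(\Gamma)\ge0$, with equality if and only if $\theta$ is almost surely a function of $(z,y)$. In particular, $\mathcal{C}(\Gamma^0)>0=\mathcal{C}(\Gamma^1)$.

Suppose that equality holds in a homogeneous equilibrium. Then $\log y=s(\theta)$ almost surely, where $s=\log Y\circ F$ is strictly decreasing. The price reveals $u$, so $u=\zeta(u-s(\theta))$ almost surely for some Borel function $\zeta$. The density of $(u,\theta)$ is positive almost everywhere on $\mathbb{R}\times\Theta$. Thus for almost every $\theta$, the function $P\mapsto\zeta(P)-P$ equals the constant $s(\theta)$ almost everywhere. Two different values of $\theta$ give a contradiction, which proves statement 1.

For statement 2, use Theorem 2 to approximate $\Gamma^0$ and $\Gamma^1$. Then integrate the bounded continuous functions $\min\{1,|y-y^0(x/\theta)|\}$ and $\min\{1,|y-y^1(\theta)|\}$.

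For statement 3, let $r\in[0,1]$, and define $\beta^r_\omega=\delta_{q(u,\lambda/r)}$ if $\lambda<r$ and $\beta^r_\omega=\mu_u$ otherwise. These signals join $\beta^0$ to $\beta^1$ continuously in measure. By Lemma 3.1, $\mathcal{C}(\Gamma_{\beta^r})$ is continuous in $r$, so it takes every value in $[0,\mathcal{C}(\Gamma^0)]$. Now apply Theorem 2. ∎

### A.5 Proof of Proposition 5.1

Let $P=\log(p/m)$ and $F=F_w$, and let $\zeta$ be a Borel function with $\zeta(P)=u$ almost surely. By construction, $H(y)\in F(\Theta)$ in every state. Choose $s_*$ and $\eta>0$ such that $H(e^s)\in F(\Theta)$ whenever $|s-s_*|\le\eta$.

For $k\in\mathbb{Z}$, let $I_k=[k\eta,(k+1)\eta)$. The interval $I_k-s_*$ contains uncountably many disjoint Cantor sets. One of them, say $K_k$, has probability zero under the law of $P$. Let $K=\bigcup_kK_k$. By the Borel isomorphism theorem, there is a Borel bijection $\iota:\mathbb{R}\to K$ that maps each $I_k$ onto $K_k$.

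On the null set of states where $P\in K$ or $\zeta(P)\ne u$, replace $P$ by $\iota(u)$. The new price determines $u$ in every state, through $\iota^{-1}$ on $K$ and through $\zeta$ elsewhere. The modification leaves $F$ unchanged. Since $|u-\iota(u)-s_*|<\eta$, we still have $H(y)\in F(\Theta)$ in every state.

At almost every price, the Bayesian posterior gives $F(\theta)$ the mean $H(y)$. At the remaining prices, use the belief on $\{\underline\theta,\overline\theta\}$ that gives this mean, with $x=\theta e^u$. The first-order condition then holds at the market-clearing quantity in every state. ∎

### A.6 Proof of Proposition 5.2

The function $A(\ell)=\log Y(W(\underline\theta e^\ell/\overline\theta))$ is an increasing contraction of $\mathbb{R}$ with modulus $\rho$. Its fixed point is $\underline\ell=\log\underline y$.

By (2.1), if $\log y_{t+1}\ge\ell$ almost surely for every $m$, then $\log y_t\ge A(\ell)$ almost surely for every $m$. By hypothesis, there is $\eta\in(0,1)$ such that $D_T\ge\eta^T$ for infinitely many $T$. For such $T$, the dividend alone gives $\log y_{T-1}\ge A(\log(\eta^T/\underline\theta))$. Iterating backward, for every $t<T$ we obtain
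$$\log y_t\ge\underline\ell-\rho^{T-t}\big|T\log\eta-\log\underline\theta-\underline\ell\big|\quad\text{almost surely}.$$
Letting $T\to\infty$ along these dates proves the claim. ∎
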